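\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\pp}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Vs}{\bar V_N^{sed}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Hindered Settling at Fixed Volume Fraction and without Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
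\maketitle

\begin{abstract}
We determine the mean settling speed of many rigid spheres in a Stokes fluid inside a container, when their density is horizontally homogeneous. The formula is asymptotically exact at fixed volume fraction and needs no lower bound on the gaps between the spheres. It is the sum of a speed that depends only on the local statistics and of the energy of a large-scale flow governed by the effective viscosity. For well-separated spheres we express the speed through the two-point correlation, with an error of optimal order. For the hardcore Poisson process in the container, whose gaps are arbitrarily small, we prove Batchelor's formula with a remainder quadratic in the volume fraction.
\end{abstract}

\section{Introduction}

An isolated sphere of radius $R$, driven by a force $F$ through a fluid of viscosity $\mu$, moves at the speed $V^{\St}=|F|/(6\pi\mu R)$. In a horizontally homogeneous cloud of $N$ spheres a backflow appears, and the mean speed $\Vs$ depends on how the spheres are arranged. With $\phi$ the volume fraction, there are two classical predictions.
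\begin{enumerate}[(a)]
\item For a \emph{cubic lattice}, $\Vs=V^{\St}(1-a_{per}\phi^{1/3}+\phi+\dots)$, see \cite{Has}.
\item For the \emph{hardcore Poisson process} with hardcore distance $2R$, $\Vs=V^{\St}(1-a_{uni}\phi+O(\phi^2))$ with $a_{uni}\approx6.55$, see \cite{Bat}.
\end{enumerate}
Both were computed without walls. Since the interactions are not integrable, it is not clear that they describe a container \cite{BM}. Two rigorous answers are known.

Hillairet and H\"ofer \cite{HH} treat deterministic configurations whose centres are at distance at least of order $N^{-1/3}$. Under a strong convergence assumption on the density, they write $\Vs$ as a whole-space energy plus the energy of a macroscopic flow, up to a relative error $O(\phi^{2/3-})$. They evaluate the first term for lattices and suggest that in general it is determined by the two-point correlation.

Duerinckx and Gloria \cite{DG26}, continuing \cite{DG22}, restrict a stationary ergodic process to the container. They assume that the gaps are bounded below and that the pair correlation is $O(|x|^{-2-\beta})$ for some $\beta>0$. They construct the infinite-volume speed and show that it is the large-container limit whatever the shape. They also prove Batchelor's expansion for a wide class of mixing processes. For Poisson-like correlations their remainder is $O(\phi^{3/2})$, and they indicate a refinement giving $O(\phi^2)$. The lower bound on the gaps excludes the ensemble in (b).

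This paper goes beyond these results in three ways.
\begin{itemize}
\item We compute $\Vs$ with no error in the limit, at fixed volume fraction. The configurations need not be separated, periodic or statistically uniform in the container, and no strong convergence of the density is assumed.
\item Under the separation assumption of \cite{HH} we obtain the two-point formula, with the optimal relative error $O(\phi^{4/3})$.
\item We prove the container limit of \cite{DG26} with neither uniform gaps nor a decay rate of correlations, and we prove (b) as stated.
\end{itemize}

The true flow is an orthogonal projection of a superposition of one-particle flows. This point of view goes back to Rotne and Prager \cite{RP} and is also used in \cite{DG26}. We show that the projection commutes with a two-scale description in which all scales above the particle spacing count as slow. Several tools come from elsewhere. Local statistics and Coulomb fields are used as in \cite{SS} and, for the effective viscosity, \cite{GVH}. The two-scale space is that of \cite{BMW}. Replacing separation by moment bounds on clusters is an idea of \cite{DG21}. For (b) we use the pair expansion as a trial field, in the spirit of \cite{GV}. Its defect on one particle turns out to be the same field with that particle removed, which makes the remainder easy to estimate.

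\subsection{Setting}

Let $\Omega\subset\R^3$ be open, $r>0$ and $\eps=N^{-1/3}$. The particles are disjoint open balls $B_i=B(X_i,r\eps)\subset\Omega$, $1\le i\le N$, which stay in a bounded set as $N\to\infty$. Let $\V$ be the completion of the solenoidal fields in $C_c^\infty(\Omega)$ for the norm $\|\nabla\cdot\|_{L^2}$. For a bounded Lipschitz domain these are all the solenoidal fields in $H^1_0(\Omega)$. Let $\V_N\subset\V$ consist of the fields that are rigid on every $B_i$. With unit viscosity, force $\eps e_3$ and no torque on each particle, the velocity is the unique $u_N\in\V_N$ such that
\begin{equation}\label{weak}
\int_\Omega\nabla u_N:\nabla w=\eps\sum_i\fint_{\partial B_i}w_3\qquad\text{for all }w\in\V_N .
\end{equation}
The mean settling speed and the Stokes speed are
\[
\Vs=\frac1N\sum_i\fint_{\partial B_i}u_N\cdot e_3,\qquad V_r^{\St}=\frac1{6\pi r}.
\]

For a function or measure $\kappa$ we write $\kappa_s=s^{-3}\kappa(\cdot/s)$. Let $\varsigma$ be the uniform probability measure on the unit sphere. Fix a radial, sign-changing $\chi\in C_c^\infty(B(0,1))$ with $\int\chi=1$ and $\int|x|^2\chi=0$. Let $n$ be a bounded probability density on $\Omega$ with bounded support, and set
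\[
\rho_N=\eps^3\sum_i\delta_{X_i},\qquad \bar\rho_N=\varsigma_{r\eps}*\rho_N,\qquad g_N=\frac{\bar\rho_N-n}{\eps},\qquad g_{N,K}=\chi_{K\eps}*g_N .
\]
Thus $g_{N,K}$ is the density defect on scales larger than $K$ particle spacings. We measure it with $\|g\|_*=\sup\{\langle g,w_3\rangle: w\in\V,\ \|\nabla w\|_{L^2}\le1\}$. Our first two assumptions are
\begin{gather}
ne_3\text{ is a gradient in }\Omega, \tag{Hom}\label{Hom}\\
\begin{gathered}
g_N=-\dv E_N\text{ in }\Omega,\text{ for fields $E_N\in L^2(\R^3)$ such that}\\
(|E_N|^2)_N\text{ is bounded in $L^1$, uniformly integrable and tight.}
\end{gathered}\tag{Coul}\label{Coul}
\end{gather}

Let $\X$ be the set of all $X\subset\R^3$ with mutual distances at least $2r$. It is compact and metrizable for the vague topology. The particles of $X$ are the balls $B(y,r)$, $y\in X$. The configuration seen from $x$ is $X^{N,x}=\{(X_i-x)/\eps\}_i\in\X$, and for a function $\theta$ on $\X$ we put $[\theta](x)=\theta(X^{N,x})$. We assume that there is a measurable family $(P_x)_{x\in\Omega}$ of stationary ergodic laws on $\X$, under which almost surely no two particles touch, such that
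\begin{equation}\tag{Erg}\label{Erg}
\int_\Omega\alpha\,[\theta]\dd x\to\int_\Omega\alpha\,\E_x\theta\dd x\qquad\text{for all }\alpha\in C_c(\Omega),\ \theta\in C(\X).
\end{equation}
Here $\E_x$ is the expectation under $P_x$. Stationary limits always exist along subsequences, so the content of \eqref{Erg} is ergodicity and the absence of contacts.

Given $\delta>0$, join two points of $X$ if their distance is less than $2(r+\delta)$. The connected components are called clusters, and $|\C_y|$ is the cardinality of the cluster of $y$. In place of separation we assume that, for some $\delta,M_0>0$, all $N$ and almost all $x$,
\begin{equation}\tag{Cl}\label{Cl}
\eps^3\sum_{y\in X^{N,0}}|\C_y|^{14}\le M_0,\qquad \E_x\sum_{y\in X\cap[0,1]^3}|\C_y|^{14}\le M_0 .
\end{equation}
Occasionally we also assume that the defect has a limit $g$, in the sense that
\begin{equation}\tag{Def}\label{Def}
\liminf_{K\to\infty}\,\limsup_{N\to\infty}\|g_{N,K}-g\|_*=0 .
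\end{equation}

For comparison, \cite{HH} assumes \eqref{Hom}, that $\Omega$ is a $C^2$ subset of a cylinder, and
\begin{gather}
|X_i-X_j|\ge c\eps\quad(i\ne j),\qquad\dist(X_i,\partial\Omega)\ge c\eps,\tag{H1}\label{H1}\\
\mathcal W_\infty(\rho_N,n)\le C_0\eps,\tag{H2}\label{H2}\\
\eps^{-1}(\sigma_N-n)\to g\quad\text{in }\dot H^{-1}(\Omega).\tag{Str}\label{Str}
\end{gather}
Here $\sigma_N$ is obtained by spreading each mass of $\rho_N$ uniformly over a concentric cube of side comparable to $\eps$. Their explicit expansion also requires a condition (Per): all but $o(N)$ centres are the points of a translate of $\eps d\Z^3$ in a union of lattice cells that increases with $N$. Proposition \ref{p:compare} shows that these assumptions imply ours.

\subsection{Main results}

We first define the cell problem. Let $P$ be a stationary law on $\X$. The \emph{realization} of $G\in L^2(P)$ is the field $y\mapsto G(X-y)$. Let $\cR(P)$ be the closed space of matrix-valued $G\in L^2(P)$ whose realization is almost surely the gradient of a solenoidal field that is rigid on each particle. With $\Gamma=(4\pi|x|)^{-1}$, set
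\[
k^K=\nabla(\Gamma-\chi_K*\Gamma),\qquad E^K(X)=\sum_{y\in X}(\varsigma_r*k^K)(-y).
\]
The kernel $k^K$ has compact support. We say that $P$ has \emph{finite energy} if $E^K$ converges in $L^2(P)$ as $K\to\infty$. The limit $E$ is the Coulomb field of the particles in a neutralizing background. For a trace-free matrix $A$ we define
\begin{equation}\label{cell}
J_P(A)=\max_{G\in\cR(P),\ \E G=A}\E\big[2(e_3\otimes E):G-|G|^2\big]=:e_P+2\Sigma_P:A-A:Q_PA .
\end{equation}
Lemma \ref{l:cell} shows that $J_P$ is a quadratic polynomial and that $Q_P\ge1$ is bounded in terms of $r,\delta,M_0$.

\begin{thm}\label{t:exact}
Assume \eqref{Hom}, \eqref{Coul}, \eqref{Erg} and \eqref{Cl}. Then $P_x$ has finite energy for almost every $x$. Let
\[
\cE(g)=\max_{\varphi\in\V}\Big\{2\langle g,\varphi_3\rangle+\int_\Omega J_{P_x}(\nabla\varphi(x))\dd x\Big\},
\]
and let $\varphi[g]$ be the maximizer. Then, for every $w\in\V$,
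\begin{equation}\label{exact}
\lim_{K\to\infty}\limsup_{N\to\infty}\Big(\big|\Vs-\cE(g_{N,K})\big|+\Big|\int_\Omega\nabla\big(\eps u_N-\varphi[g_{N,K}]\big):\nabla w\Big|\Big)=0 .
\end{equation}
In particular, if \eqref{Def} holds, then $\Vs\to\cE(g)$ and $N^{-1/3}u_N\rightharpoonup\varphi[g]$ in $\V$.
\end{thm}

The relation $N\eps^3=1$ is only a normalization. The theorem and its proof hold for any $\eps\to0$ and any total mass of $n$, with $\Vs$ replaced by $N\eps^3\Vs$.

The maximizer $\varphi=\varphi[g]$ and the maximum satisfy
\[
-\dv(Q_{P_x}\nabla\varphi)+\nabla p=ge_3-\dv\Sigma_{P_x},\qquad \cE(g)=\int_\Omega e_{P_x}+\int_\Omega\nabla\varphi:Q_{P_x}\nabla\varphi .
\]
The first term of $\cE(g)$ does not see the container. The second is the energy of a flow with effective viscosity $Q_{P_x}$, driven by the defect and by a mean stress $\Sigma_{P_x}$ that settling itself creates. Since $E$ is odd under $X\mapsto-X$, this stress vanishes for laws invariant under that reflection. Under all the assumptions of \cite{HH} and for every $r<c/2$, we therefore find that $\Vs$ converges. The limit is the exact speed of the periodic array plus the energy of the flow driven by $g$ with the effective viscosity of that array.

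Our second result does not use \eqref{Erg}. Let $\Phi$ be the Oseen tensor and $\Phi^K=\Phi_{33}-\chi_K*\chi_K*\Phi_{33}$, which has compact support. The empirical two-point correlation is $\gamma_N=\frac1N\sum_{i\neq j}\delta_{(X_i-X_j)/\eps}$. Under \eqref{H1} it converges vaguely along a subsequence.

\begin{thm}\label{t:two}
Assume \eqref{Hom}, \eqref{H1}, \eqref{H2} and $\gamma_N\to\gamma$ vaguely. Then the limits
\[
a_0=\lim_{K\to\infty}\int\Phi^K\dd\gamma,\qquad a_2=\frac13\lim_{K\to\infty}\int\Delta\Phi^K\dd\gamma
\]
exist. There is $C=C(c,C_0,\|n\|_\infty)$ such that, for $r\le c/8$,
\begin{equation}\label{two}
o(1)\le V_r^{\St}+a_0+a_2r^2+\|g_{N,K}\|_*^2-\Vs\le Cr^3+o(1),
\end{equation}
where $o(1)$ vanishes as $N\to\infty$ and then $K\to\infty$. The order $r^3$ is optimal.
\end{thm}

Under \eqref{Str}, the term $\|g_{N,K}\|_*^2$ may be replaced by $\|g\|_*^2$, which is the macroscopic term of \cite[Theorem 1.2]{HH}. The error there is $O(r^{1-})$. For the lattice $d\Z^3$, cubic symmetry allows us to replace $\Phi_{33}$ by $\frac23\Gamma$. This gives $a_2=2/(9d^3)$, so $a_2r^2$ is the term $\phi V^{\St}_r$ in (a).

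For random configurations we take $r=1$, let $\eps\to0$, and place the centres at $\eps Y$. Here $Y$ is a random subset of $\Lambda_\eps=\{y:B(\eps y,\eps)\subset\Omega\}$. Let $v_y$ be the whole-space flow of one unit sphere centred at $y$ under the force $e_3$. For $|x-y|>2$, let $w^{xy}$ be $v_x+v_y$ minus the flow of the two spheres settling together.

\begin{thm}\label{t:random}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}[(i)]
\item Let $P$ be a stationary ergodic law with intensity $\lambda>0$, finite energy and no contacts, satisfying the second bound in \eqref{Cl}. If $X$ has law $P$ and $Y=X\cap\Lambda_\eps$, then $\Vs\to e_P/\lambda$ almost surely.
\item Let $Y$ be the Poisson process of intensity $z$ in $\Lambda_\eps$, conditioned on the absence of overlaps. If $z$ is below an absolute constant, then $\Vs\to e_P/\lambda$ in probability, where $P$ is the infinite-volume hard-sphere measure and $\lambda$ its intensity. With $\phi=4\pi\lambda/3$,
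\begin{equation}\label{batchelor}
\frac{e_P}{\lambda}=V_1^{\St}\big(1-a_{uni}\phi+O(\phi^2)\big),\qquad a_{uni}=5+\frac94\int_{|y|>2}\|\nabla w^{0y}\|_{L^2}^2\dd y .
\end{equation}
\end{enumerate}
\end{thm}

The last term in \eqref{batchelor} is the two-sphere integral that Batchelor evaluated numerically as $1.55$. The process in (ii) feels the wall and is not the restriction of a stationary one. The finite energy condition in (i) holds if the truncated pair correlation is integrable against $|y|^{-1}$, hence under the assumption of \cite{DG26}. It also holds for lattices.

Some restrictions remain. Section \ref{s:example} shows that \eqref{Cl} cannot be dropped from Theorem \ref{t:exact}. We have not optimized the exponent $14$, and we do not know whether a cluster condition is needed in Theorem \ref{t:random}(i). Without ergodicity we only have Theorem \ref{t:two}. Unlike \cite{DG26}, we prove Batchelor's expansion for one ensemble only.

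\subsection{Organization of the paper and notation}

Section \ref{s:prelim} studies the empirical measures and the clusters. Theorems \ref{t:exact}, \ref{t:two} and \ref{t:random} are proved in Sections \ref{s:exact}, \ref{s:two} and \ref{s:random}.

We write $D(w)$ for the symmetric gradient, $\langle y\rangle=1+|y|$, and $\lesssim$ for an inequality up to a constant. Norms and brackets without index refer to $L^2$. We use the solvability of the divergence equation, solenoidal extension from a ball, and the density of solenoidal test fields in bounded Lipschitz domains \cite[Chapter III]{Gal}.

Let $\Pi$, $\Pi_\Omega$, $\Pi_N$ be the orthogonal projections of $L^2(\R^3)^{3\times3}$ onto the gradients of solenoidal fields in $\dot H^1(\R^3)$, of $\V$, and of $\V_N$. With $F_N=e_3\otimes E_N$, equation \eqref{weak} and \eqref{Hom} give
\begin{equation}\label{proj}
\eps\nabla u_N=\Pi_NF_N,\qquad\Vs=\|\Pi_NF_N\|^2 .
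\end{equation}

\section{Properties of the empirical measures and of the clusters}\label{s:prelim}

\subsection{Coulomb fields}

The spherical mean of radius $s$ of a biharmonic function $f$ is $f+\frac{s^2}6\Delta f$. By the choice of $\chi$,
\begin{equation}\label{support}
\Gamma-\chi_s*\Gamma\quad\text{and}\quad\Phi-\chi_s*\Phi\quad\text{are supported in }\overline B(0,s).
\end{equation}
Let $\LL=L^2(\Omega\times\X,\dd x\,P_x(\mathrm dX))$. An \emph{observable} is a bounded Borel function on $\X$ that is $P_x$-almost surely continuous for almost every $x$. Assumption \eqref{Erg} is a vague convergence of measures on $\Omega\times\X$, so it extends to observables. By stationarity, $E^K$ is an observable.

\begin{lem}\label{l:field}
In \eqref{Coul}, the field $E_N$ may be replaced by its projection onto gradients. After this replacement, for fixed $K$,
\begin{equation}\label{split}
\big\|E_N-\chi_{K\eps}*E_N-[E^K]\big\|_{L^2(\Omega)}\to0,\qquad\big\|g_{N,K}+\dv(\chi_{K\eps}*E_N)\big\|_*\to0 .
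\end{equation}
If \eqref{Erg} also holds, then almost every $P_x$ has finite energy and $E^K\to E$ in $\LL$.
\end{lem}

\begin{proof}
The condition on $|E_N|^2$ means that, up to an arbitrarily small error in $L^2$, the $E_N$ are uniformly bounded and supported in a fixed ball. Calder\'on--Zygmund operators therefore preserve it.

The field $\hat E_N=\eps(k^K)_\eps*g_N=[E^K]-(k^K)_\eps*n$ is uniformly bounded, has uniformly bounded support, and satisfies $-\dv\hat E_N=g_N-g_{N,K}$. Since $k^K$ is odd, $(k^K)_\eps*n\to0$ in $L^2$. As $E_N$ is a gradient, $E_N-\chi_{K\eps}*E_N=-\eps(k^K)_\eps*\dv E_N$. By \eqref{support} this equals $\hat E_N$ at points of $\Omega$ at distance more than $K\eps$ from $\partial\Omega$. On the rest of $\Omega$ both fields tend to zero in $L^2$ by \eqref{Coul}. This proves the first limit, and taking the divergence gives the second.

By \eqref{Erg} and \eqref{split}, $\|E^K\|_\LL$ is bounded uniformly in $K$. If $S_x$ is the spectral measure of $\varsigma_r*\sum_{y\in X}\delta_y$ under $P_x$, then
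\[
\E_x|E^K|^2=\int_{\xi\ne0}|1-\hat\chi(K\xi)|^2|\xi|^{-2}\dd S_x(\xi).
\]
Fatou's lemma gives $\int_\Omega\int_{\xi\neq0}|\xi|^{-2}\dd S_x\dd x<\infty$. The same formula for $E^K-E^{K'}$ and dominated convergence finish the proof.
\end{proof}

\begin{prop}\label{p:compare}
\begin{enumerate}[(i)]
\item \eqref{H2} implies \eqref{Coul} with $E_N=\nabla\Gamma*g_N$. Moreover, $\|\chi_{s\eps}*E_N\|$ is bounded in terms of $s$, $C_0$, $\|n\|_\infty$ and an upper bound for $r$.
\item \eqref{H1} with $r<c/2$ implies \eqref{Cl}. So does \eqref{H2} alone if $r$ is small.
\item \eqref{H2} and \eqref{Str} imply \eqref{Def}, with a full limit in $K$.
\item \textup{(Per)} with $r<d/2$ implies \eqref{Erg}, where $P_x$ is the uniformly shifted lattice in the cloud and is empty elsewhere.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Transport $n$ to $\bar\rho_N$ along segments of length at most $(C_0+r)\eps$. Then $\bar\rho_N-n=-\dv j$ for a vector measure $j$ with $|j|(\R^3)\lesssim\eps$ and $|j|(B(x,s\eps))\lesssim\eps^4$. Hence $\eps^{-1}\chi_{s\eps}*j$ is bounded in $L^1\cap L^\infty$ and has bounded support, and $\chi_{s\eps}*E_N$ is its projection onto gradients. Finally, $E_N-\chi_\eps*E_N$ is the bounded field $\hat E_N$ above with $K=1$.

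(ii) In the first case the clusters are singletons for small $\delta$. Under \eqref{H2}, a ball of radius $\eps$ contains at most $m=m(C_0,\|n\|_\infty)$ centres. If $\delta=r<1/(4m)$, no cluster has more than $m$ points. Both properties pass to the limit.

(iii) Let $h_N=\eps^{-1}(\sigma_N-n)$. The sphere and the cube around $X_i$ have the same barycentre. A second-order Taylor expansion of $\chi_{K\eps}*w$ therefore gives $\|g_{N,K}-\chi_{K\eps}*h_N\|_*\lesssim1/K$. As in (i), $H_N=\nabla\Gamma*h_N$ has the integrability required in \eqref{Coul}. So does $H_N'=\chi_{K\eps}*H_N-H_N$, which tends weakly to zero. For $\eta\in C_c^\infty(\Omega;[0,1])$,
\[
\chi_{K\eps}*h_N-h_N=\eta(\chi_{K\eps}*h_N-h_N)-\nabla\eta\cdot H_N'-\dv((1-\eta)H_N').
\]
In $\dot H^{-1}(\Omega)$, the first term tends to zero by \eqref{Str} and the second by Rellich's theorem. The third is uniformly small if $\eta=1$ on a large enough compact subset of $\Omega$.

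(iv) The indicator functions of the increasing sets in (Per) converge in $L^1$. Hence, for $x$ outside a set of vanishing measure, $X^{N,x}$ agrees on any given ball with a shifted lattice or is empty there. The shift equidistributes.
\end{proof}

\subsection{Making a field rigid on a cluster}

For a finite cluster $\C$ with barycentre $y_\C$, set
\[
\C^+=\bigcup_{y\in\C}B(y,r+\delta)\ \subset\ B_\C=B\big(y_\C,2(r+\delta)|\C|\big).
\]
The sets $\C^+$ are pairwise disjoint. Fix $\eta\in C_c^\infty(B(0,r+\delta);[0,1])$ equal to $1$ on $B(0,r)$, and let $\eta_\C=1-\prod_{y\in\C}(1-\eta(\cdot-y))$. The derivatives of $\eta_\C$ are bounded in terms of $r$ and $\delta$ only.

\begin{lem}\label{l:rigid}
For every solenoidal $U\in H^1(B_\C)$ there is a solenoidal field $\mathcal K_\C U$, compactly supported in $\C^+$, such that $U-\mathcal K_\C U$ is constant on the particles of $\C$ and
\[
\|\nabla\mathcal K_\C U\|^2\lesssim|\C|^4\|\nabla U\|^2_{L^2(B_\C)} .
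\]
It depends linearly on $\nabla U$, and the construction commutes with translations.
\end{lem}

\begin{proof}
Rescale $B_\C$ to the unit ball, extend, and apply the Biot--Savart law. This gives $U-\fint_{B_\C}U=\curl a$ with $\|\nabla^ja\|_{L^2(B_\C)}\lesssim|\C|^{2-j}\|\nabla U\|_{L^2(B_\C)}$ for $j=0,1,2$. Take $\mathcal K_\C U=\curl(\eta_\C a)$.
\end{proof}

For linear fields we use an explicit version. If $A$ is trace-free, then $\curl(Ay\times y)=3Ay$. Hence
\[
\psi_{\C,A}=-\tfrac13\curl\big(\eta_\C\,A(y-y_\C)\times(y-y_\C)\big)
\]
equals $-A(y-y_\C)$ on the particles of $\C$, and $|\nabla\psi_{\C,A}|\lesssim|\C|^2|A|$. We set $\Psi(X)A=\sum_\C\nabla\psi_{\C,A}(0)$. After decreasing $\delta$, we may assume that for almost every $x$, $P_x$-almost surely, no distance equals $2(r+\delta)$. The restriction of the sum to clusters with $|\C|\le m$ is then an observable.

\section{Computation of $\Vs$ at fixed volume fraction}\label{s:exact}

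Throughout this section \eqref{Erg} and \eqref{Cl} hold. A sequence \emph{can be approximated} by a class of sequences if, for every $\eta>0$, the $\limsup$ of its distance to some member of the class is at most $\eta$. The norm is that of $L^2(\Omega)$ or $\LL$ unless stated otherwise.

A sequence $a_N$ of Lipschitz functions is \emph{regular} if it is uniformly bounded, is supported in a fixed compact subset of $\Omega$, and satisfies $\eps\|\nabla a_N\|_\infty\to0$. It is \emph{slow} if it can be approximated by regular sequences. For $f_N\in L^2(\Omega)$ and $Z_N\in\LL$, we write $f_N\approx Z_N$ if the pair $(f_N,Z_N)$ can be approximated by pairs
\[
\Big(\sum_{j=1}^ma_{j,N}[\theta_j],\ \sum_{j=1}^ma_{j,N}\theta_j\Big),\qquad a_{j,N}\text{ regular},\quad\theta_j\text{ observables}.
\]
This relation is linear and closed under approximation, and $a_N\approx a_N$ if $a_N$ is slow.

\begin{lem}\label{l:avg}
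If $f_N\approx Z_N$ and $f'_N\approx Z_N'$, then $\langle f_N,f_N'\rangle-\langle Z_N,Z_N'\rangle_\LL\to0$.
\end{lem}

\begin{proof}
It suffices to show that $\int a_N([\theta]-\E_x\theta)\to0$ for a regular $a_N$ and an observable $\theta$. Since $\eps\|\nabla a_N\|_\infty\to0$, we may replace $[\theta]$ by $[\theta^T]$, where $\theta^T(X)=\fint_{B(0,T)}\theta(X-y)\dd y$ and $T$ is fixed. This is again an observable. Choose $\alpha\in C_c(\Omega)$ with $\alpha\ge|a_N|$. Approximating $x\mapsto\E_x\theta$ in $L^1$ by continuous functions, we obtain from \eqref{Erg}
\[
\int\alpha\,\big|[\theta^T]-\E_x\theta\big|\to\int\alpha\,\E_x|\theta^T-\E_x\theta| .
\]
By the ergodic theorem, the right side vanishes as $T\to\infty$.
\end{proof}

The two-scale counterpart of $\nabla\V_N$ is
\[
\mathbb G=\{G\in\LL:\ G(x)\in\cR(P_x)\text{ for a.e.\ }x,\quad(x\mapsto\E_xG)\in\nabla\V\}.
\]

\begin{prop}\label{p:main}
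Let $F\in\LL$, let $\bar F_N$ be slow, and let $f_N\approx F+\bar F_N$. If $G_N$ is the orthogonal projection of $F+\bar F_N$ onto $\mathbb G$, then $\Pi_Nf_N\approx G_N$.
\end{prop}

We first deduce the theorem and prove the proposition afterwards.

\subsection{Proof of Theorem \ref{t:exact}}

Take $E_N$ as in Lemma \ref{l:field}, and suppose that \eqref{exact} fails. Then there are $\eta>0$ and $K_j\to\infty$ such that, for each $j$, the expression in \eqref{exact} with $K=K_j$ exceeds $\eta$ for infinitely many $N$. By \eqref{split} and \eqref{Erg}, we can choose among them an increasing sequence $N=N_j$ such that $K_j\eps\le1$ and
\begin{gather*}
\|g_{N,K_j}+\dv(\chi_{K_j\eps}*E_N)\|_*\le1/j,\\
\|(\chi_{K_i\eps}-\chi_{K_j\eps})*E_N\|_{L^2(\Omega)}\le\|E^{K_i}-E^{K_j}\|_\LL+1/j\qquad(i\le j).
\end{gather*}
We work along this subsequence. For fixed $i$, \eqref{split} gives $E_N-\chi_{K_i\eps}*E_N\approx E^{K_i}$. Letting $i\to\infty$, we get $E_N-\chi_{K_j\eps}*E_N\approx E$.

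The sequence $\bar F_N=e_3\otimes(\chi_{K_j\eps}*E_N)$, restricted to $\Omega$, is slow. Indeed, by \eqref{Coul} we may assume that $E_N$ is bounded with bounded support. Then $\eps\|\nabla\bar F_N\|_\infty\lesssim1/K_j$, and it remains to multiply by a cutoff.

Thus $F_N\approx F+\bar F_N$ with $F=e_3\otimes E$. Proposition \ref{p:main} and \eqref{proj} give $\eps\nabla u_N\approx G_N$. By Lemma \ref{l:avg},
\[
\Vs-\|G_N\|_\LL^2\to0,\qquad\int_\Omega(\eps\nabla u_N-\E_xG_N):\nabla w\to0 .
\]
Now $G_N$ maximizes $2\langle F+\bar F_N,G\rangle_\LL-\|G\|^2_\LL$ on $\mathbb G$, and the maximum is $\|G_N\|^2_\LL$. Maximizing first at fixed $\E_xG$ shows that $\|G_N\|_\LL^2=\cE(g')$ and $\E_xG_N=\nabla\varphi[g']$, where $g'=-\dv(\chi_{K_j\eps}*E_N)$. Both $\cE$ and $\varphi[\cdot]$ are Lipschitz on bounded sets for $\|\cdot\|_*$. So we may replace $g'$ by $g_{N,K_j}$, which is a contradiction. The last statement of the theorem follows from the same continuity. \qed

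\subsection{Slow sequences and the cell problem}

Slow sequences form a vector space that is closed under approximation and under multiplication by a fixed bounded function. It contains all precompact sequences.

We call solenoidal fields $\varphi_N\in C_c^\infty(\Omega)$ \emph{tame} if they have a common compact support, $\nabla\varphi_N$ is bounded in $L^8$, and $\eps\|\nabla^2\varphi_N\|_\infty\to0$. Truncating its values shows that $\nabla\varphi_N$ can then be approximated by regular sequences, even in $L^4$.

\begin{lem}\label{l:slow}
If $a_N$ is a slow sequence of matrix fields, then $\Pi_\Omega a_N$ can be approximated by gradients of tame sequences. In particular, it is slow.
\end{lem}

\begin{proof}
We may assume that $a_N$ is regular. We then replace it by $\chi_{T_N\eps}*a_N$, where $T_N\to\infty$ and $T_N\eps(1+\|\nabla a_N\|_\infty)\to0$. Fix a small $s>0$. By \eqref{support}, $\Pi(a_N-\chi_s*a_N)=\nabla\zeta_N$ with $\zeta_N$ solenoidal and supported in a fixed compact subset of $\Omega$. So this field also equals $\Pi_\Omega(a_N-\chi_s*a_N)$.

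It is bounded in $L^8$ by the Calder\'on--Zygmund theorem. The kernel of $\nabla\Pi(\chi_t*\cdot)$ has $L^1$ norm $O(1/t)$, so $\eps\|\nabla^2\zeta_N\|_\infty\lesssim1/T_N$. Thus $\zeta_N$ is tame. The remaining sequence $\Pi_\Omega(\chi_s*a_N)$ is precompact in $\nabla\V$. It can therefore be approximated by sequences taking finitely many values among the gradients of solenoidal test fields.
\end{proof}

For $\theta\in C(\X)$ and $\zeta\in C_c^\infty(\R^3)$, set $\theta\star\zeta(X)=\int\theta(X-y)\zeta(-y)\dd y$. For regular $a_N$ we have
\begin{equation}\label{star}
(a_N[\theta])*\zeta_\eps\approx a_N\,\theta\star\zeta,
\end{equation}
because the left side differs uniformly by $o(1)$ from $a_N[\theta\star\zeta]$. We call $(\theta,\zeta)$ \emph{compatible} if $\zeta$ is a solenoidal field that is rigid on the particles of every $X$ with $\theta(X)\ne0$. Let $\Pi_P$ be the orthogonal projection onto $\cR(P)$, and let $\cR_0(P)$ be the subspace of elements with mean zero.

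\begin{lem}\label{l:cell}
Let $P$ be stationary and ergodic, have no contacts, and satisfy the second bound in \eqref{Cl}.
\begin{enumerate}[(i)]
\item For trace-free $A$, the field $A+\Psi A$ belongs to $\cR(P)$, has mean $A$ and has norm $\lesssim|A|$. The map $A\mapsto\E\,\Pi_PA$ on trace-free matrices has a symmetric inverse $Q_P$, with $1\le Q_P\le L_0(r,\delta,M_0)$. If $P$ has finite energy, $F=e_3\otimes E$ and $b=\E\,\Pi_PF$, then
\[
J_P(A)=\E|\Pi_PF|^2-(A-b):Q_P(A-b).
\]
\item $\cR(P)^\perp$ is the closed span of the following functions, with $\theta\in C(\X)$:
\begin{itemize}
\item $\theta\,\mathrm{Id}$;
\item $\theta S$, where $S$ is symmetric and $\theta(X)=0$ unless $\dist(0,X)<r$;
\item $\theta\star\curl\Xi$, where $\Xi$ is a matrix test field and the curl acts on rows.
\end{itemize}
\item $\cR_0(P)$ is the closed span of the functions $\theta\star\nabla\zeta$ with $(\theta,\zeta)$ compatible.
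\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim follows from \eqref{Cl} and $\int\nabla\psi_{\C,A}=0$. We have $A:\E\,\Pi_PA=\E|\Pi_PA|^2\le|A|^2$. Testing $\Pi_PA$ with $A+\Psi A$ gives $\E|\Pi_PA|^2\gtrsim|A|^2$. The field $\Pi_PQ_PA$ has mean $A$ and is orthogonal to $\cR_0(P)$. It is therefore the element of $\cR(P)$ of least norm with this mean, and its squared norm is $A:Q_PA$. Completing the square in \eqref{cell} gives the formula.

(ii) Orthogonality to the three families says that the realization is trace-free, antisymmetric on the particles, and curl-free.

(iii) The functions $\theta\star\nabla\zeta$ belong to $\cR_0(P)$. Let $G\in\cR_0(P)$ be orthogonal to all of them, and let $\nabla\psi$ be its realization. By stationarity, $\E[\theta\int\nabla\psi:\nabla\zeta]=0$. For fixed $\zeta$, the configurations whose closed particles avoid the support of $D(\zeta)$ form an open set, and $\theta$ may be any continuous function vanishing outside it. Using countably many $\zeta$, we obtain almost surely
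\begin{equation}\label{harmonic}
\int\nabla\psi:\nabla\zeta=0
\end{equation}
for all solenoidal test fields that are rigid near each particle.

This extends to all compactly supported solenoidal $\zeta\in H^1$ that are rigid on the particles. Indeed, since there are no contacts, we can subtract a test field of the previous kind so that $\zeta$ vanishes on the particles. It then belongs to $H^1_0$ of a Lipschitz set, namely a large ball of generic radius minus the particles, where solenoidal test fields are dense.

We now choose $\zeta$ by a cutoff. Normalize $\psi$ to have mean zero on $B^L=B(0,3L)$. The ergodic theorem, $\E G=0$ and Rellich's theorem give
\[
\int_{B^L}|\nabla\psi|^2\lesssim L^3,\qquad\int_{B^L}|\psi/L|^4=o(L^3),\qquad\sum_{y\in X\cap B^L}|\C_y|^{14}\lesssim L^3 .
\]
Let $\eta_L=\eta_1(\cdot/L)$ be a nonnegative cutoff between $B(0,L)$ and $B(0,2L)$. Solve $\dv\beta=\nabla\eta_L\cdot\psi$ in $W_0^{1,4}(B(0,2L))$ with $\int|\nabla\beta|^4=o(L^3)$, and put $\zeta_0=\eta_L\psi-\beta$. The field
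\[
\zeta=\zeta_0-\sum_\C\mathcal K_\C\big(\zeta_0-\eta_L(y_\C)\psi\big)
\]
is admissible in \eqref{harmonic}, where the sum runs over the clusters with $\C^+\cap B(0,2L)\ne\emptyset$. These have at most $m_L\lesssim L^{3/14}$ points. So their balls $B_\C$ lie in $B^L$ and overlap at most $O(m_L^3)$ times.

Let $W=\sum_\C|\C|^4\mathbf 1_{B_\C}$. Each $B_\C$ meets $O(|\C|^3)$ balls of clusters that are not larger than $\C$. Hence $\int W^2\lesssim\sum_\C|\C|^{14}\lesssim L^3$, and Lemma \ref{l:rigid} gives
\[
\|\nabla(\zeta-\zeta_0)\|^2\lesssim\frac{m_L^9}{L^2}\int_{B^L}|\nabla\psi|^2+\int W\big(|\psi/L|^2+|\nabla\beta|^2\big)=o(L^3).
\]
Thus \eqref{harmonic} yields $\int\eta_L|\nabla\psi|^2=o(L^3)$, and $G=0$ by the ergodic theorem.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}

Call a sequence in $\LL$ \emph{tangent} if it can be approximated by sequences $Z_N$ for which there are $f'_N\approx Z_N$ with $f_N'\in\nabla\V_N$ for large $N$. Call it \emph{normal} if the same holds with $f_N'\perp\nabla\V_N$. Both classes are linear and closed under approximation.

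It suffices to show that $G_N$ is tangent and that $F+\bar F_N-G_N$ is normal. Indeed, let $f_N^1$ and $f_N^2$ be the corresponding fields at precision $\eta$. Lemma \ref{l:avg} gives $\limsup\|f_N-f_N^1-f_N^2\|\le2\eta$. Hence $\limsup\|\Pi_Nf_N-f^1_N\|\le2\eta$, and the claim follows.

We use the following observation twice. Let $\mathcal F$ be a family of continuous matrix-valued functions on $\X$ such that $a_N\Theta$ is tangent for all regular $a_N$ and all $\Theta\in\mathcal F$. Suppose that, for almost every $x$, $R(x)$ lies in the closed span of $\mathcal F$ in $L^2(P_x)$. Then:
\begin{equation}\label{principle}
\begin{gathered}
\text{$R$ is tangent if $R\in\LL$;}\\
\text{$a_NR$ is tangent if $a_N$ is slow and $\operatorname{ess\,sup}_x\E_x|R|^2<\infty$.}
\end{gathered}
\end{equation}
To see this, note that by separability an element of $\LL$ orthogonal to all $\alpha\Theta$, $\alpha\in C_c^\infty(\Omega)$, is orthogonal to $\mathcal F$ in almost every fibre. So $R\in\LL$ is a limit of finite sums of such products. For the second claim, first replace $a_N$ by a regular sequence, then approximate $R$ on its support. The same holds with ``normal'' in place of ``tangent''. By Lemma \ref{l:cell}(ii), this argument also shows that $x\mapsto\Pi_{P_x}$ is measurable.

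\medskip\noindent\emph{Step 1: Structure of $G_N$.}
Write $Q=Q_{P_x}$ and $b=\E_x\Pi_{P_x}F$. Let $\varphi_N\in\V$ be such that
\[
M_N=Q(\nabla\varphi_N-b)\qquad\text{satisfies}\qquad\Pi_\Omega(M_N-\bar F_N)=0 .
\]
Since $1\le Q\le L_0$, the solution is given by a series that converges in operator norm:
\[
\nabla\varphi_N=\frac1{L_0}\sum_{j\ge0}\big(\Pi_\Omega(1-Q/L_0)\big)^j\,\Pi_\Omega(Qb+\bar F_N).
\]
By Lemma \ref{l:slow}, $\nabla\varphi_N$ and $M_N$ are slow. We claim that $G_N=\Pi_{P_x}(F+M_N)$. This field has mean $\nabla\varphi_N$, so it belongs to $\mathbb G$. Moreover, both terms on the right of
\begin{equation}\label{normalpart}
F+\bar F_N-\Pi_{P_x}(F+M_N)=(\bar F_N-M_N)+(1-\Pi_{P_x})(F+M_N)
\end{equation}
are orthogonal to $\mathbb G$.

\medskip\noindent\emph{Step 2: The sequence \eqref{normalpart} is normal.}
Its first term is slow and orthogonal to $\nabla\V$, hence normal. For the second, expand $M_N$ in a basis of matrices and apply \eqref{principle} to the functions in Lemma \ref{l:cell}(ii). The fields $a_N[\theta]\,\mathrm{Id}$ and $a_N[\theta]S$ are orthogonal to $\nabla\V_N$. For $\zeta=\curl\Xi$, so is the left side of \eqref{star}, because its rows are solenoidal.

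\medskip\noindent\emph{Step 3: $G_N$ is tangent.}
We split
\[
G_N=(1+\Psi)\nabla\varphi_N+\big(1-(1+\Psi)\E_x\big)\Pi_{P_x}(F+M_N).
\]
The operator acting on $F+M_N$ is uniformly bounded and takes values in $\cR_0(P_x)$. If $(\theta,\zeta)$ is compatible, then $\eps(a_N[\theta])*\zeta_\eps$ is a superposition of elements of $\V_N$ for large $N$, and its gradient is $(a_N[\theta])*(\nabla\zeta)_\eps$. By \eqref{star}, \eqref{principle} and Lemma \ref{l:cell}(iii), the second term is tangent.

For the first term, $1+\Psi$ is bounded from $L^2(\Omega)$ to $\LL$. By Lemma \ref{l:slow} we may therefore assume that $\varphi_N$ is tame. Let $\kappa_N=\eps\|\nabla^2\varphi_N\|_\infty$ and $\tilde\varphi=\eps^{-1}\varphi_N(\eps\,\cdot)$. For each cluster of $X^{N,0}$ let $A_\C=\nabla\tilde\varphi(y_\C)$. Then
\[
U=\tilde\varphi+\sum_\C\big(\psi_{\C,A_\C}-\mathcal K_\C(\tilde\varphi-A_\C y)\big)
\]
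is solenoidal and constant on each particle. By \eqref{Cl}, $\eps\max|\C|\to0$, so $\eps U(\cdot/\eps)\in\V_N$ for large $N$. On $B_\C$ we have $|\nabla\tilde\varphi-A_\C|\lesssim\kappa_N|\C|$. Lemma \ref{l:rigid} gives
\[
\big\|(\nabla U)(\cdot/\eps)-(1+[\Psi])\nabla\varphi_N\big\|^2\lesssim\kappa_N^2\,\eps^3\sum_\C|\C|^9\to0 .
\]
By \eqref{Cl}, clusters with more than $m$ points contribute $O(m^{-1})$ to $[\Psi]$ in $L^4(\Omega)$, and the same to $\Psi$ in $L^4(P_x)$. Also, $\nabla\varphi_N$ can be approximated in $L^4$ by regular sequences. Hence $(1+[\Psi])\nabla\varphi_N\approx(1+\Psi)\nabla\varphi_N$, and the proof is complete. \qed

\section{Explicit computation for well-separated configurations}\label{s:two}

\subsection{Proof of the expansion in Theorem \ref{t:two}}

We take $E_N=\nabla\Gamma*g_N$.

\medskip\noindent\emph{Step 1: The cost of rigidity.}
By \eqref{proj} and Pythagoras' theorem,
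\begin{equation}\label{pyth}
\|\Pi_\Omega F_N\|^2-\Vs=\dist(\Pi_\Omega F_N,\nabla\V_N)^2 .
\end{equation}
We show that this is $O(r^3)$. In the variable $y=x/\eps$, write $\Pi_\Omega F_N=\nabla v$. Put $y_i=X_i/\eps$, $v_i=(\Phi*\varsigma_r)(\cdot-y_i)e_3$ and $s=c/4$. By \eqref{support}, the fields $v_i-\chi_s*v_i$ are supported in the balls $B(y_i,c/2)$, which are disjoint and lie in $\Omega/\eps$.

The field $\bar v=v-\sum_i(v_i-\chi_s*v_i)$ is the rescaled flow in $\Omega$ with force density $(g_{N,s}+\eps^{-1}(\chi_{s\eps}*n-n))e_3$. By Proposition \ref{p:compare}(i), $\int|\nabla\bar v|^2\dd y\lesssim N$ uniformly in $r$. In $B(y_i,c/2)$, the field $h_i=v-v_i=\bar v-\chi_s*v_i$ solves the homogeneous Stokes equations, and $|\nabla\chi_s*v_i|\lesssim1$. Interior regularity gives
\[
\int_{B(y_i,2r)}|\nabla h_i|^2\lesssim r^3\Big(1+\int_{B(y_i,c/2)}|\nabla\bar v|^2\Big).
\]
Since $v_i$ is constant on $B(y_i,r)$, we can make $v$ rigid by subtracting, for each $i$, a solenoidal field supported in $B(y_i,2r)$ that agrees with $h_i$ up to a constant on $B(y_i,r)$. Its energy is controlled by the left side above. Summing over $i$ and rescaling bounds \eqref{pyth} by $Cr^3$.

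\medskip\noindent\emph{Step 2: Removing the container from the small scales.}
Fix $K$, and set $F^\flat=\chi_{K\eps}*F_N$ and $F^\sharp=F_N-F^\flat$. Then $\Pi F^\sharp$ is the gradient of $(\Phi-\chi_{K\eps}*\Phi)e_3*g_N$. The contribution of $n$ to it tends to zero in $L^2$, since it is the convolution of $n$ with a rescaled kernel of integral zero.

Each particle contributes the bounded gradient of a solenoidal field supported within $(K+r)\eps$ of its centre. As $\rho_N\rightharpoonup n$, only $o(N)$ of these supports meet $\partial\Omega$. So $\Pi_\Omega F^\sharp-\Pi F^\sharp\to0$. Expanding the squares,
\[
\|\Pi_\Omega F_N\|^2-\|g_{N,K}\|_*^2=\|\Pi F_N\|^2-\|\Pi F^\flat\|^2+o(1)=\big\langle\bar\rho_N-n,(\Phi^K)_\eps*(\bar\rho_N-n)\big\rangle+o(1).
\]
The function $\Phi^K$ is a component of a compactly supported solenoidal field, so it has integral zero. Hence the terms containing $n$ vanish in the limit. With $m_K=\varsigma_r*\varsigma_r*\Phi^K$, the right side tends to
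\[
\mathcal W_K=m_K(0)+\int m_K\dd\gamma .
\]

\medskip\noindent\emph{Step 3: The limit $K\to\infty$.}
Let $\nu_N$ be the image of $(2\pi)^{-3}\hat\Phi_{33}|\hat g_N|^2\dd\xi$ under $\xi\mapsto\eps\xi$. Its mass $\|\Pi F_N\|^2$ is bounded, and $\|\Pi F^\flat\|^2=\int\hat\chi(K\xi)^2\dd\nu_N$. If $\nu$ is a vague limit point of $\nu_N$, then
\[
\mathcal W_K-\mathcal W_{K'}=\int\big(\hat\chi(K'\xi)^2-\hat\chi(K\xi)^2\big)\dd\nu .
\]
By dominated convergence, $\mathcal W_K$ has a limit.

Next, $m_K(0)=V_r^{\St}+O(1/K)$. For $|y|\ge c$, the mean value formula for $\Phi_{33}$ and a Taylor expansion of $\chi_K*\chi_K*\Phi_{33}$ give
\[
m_K=\big(1+\tfrac{r^2}3\Delta\big)\Phi^K+O(K^{-5})\mathbf 1_{|y|\le3K}.
\]
Since $\gamma(B(0,3K))\lesssim K^3$, the integral $\int(1+\frac{r^2}3\Delta)\Phi^K\dd\gamma$ converges. Using two values of $r$ shows that $a_0$ and $a_2$ exist. Thus $\mathcal W_K\to V_r^{\St}+a_0+a_2r^2$, and \eqref{two} follows from Step 1. \qed

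\subsection{Optimality of the error and the role of \eqref{Cl}}\label{s:example}

Let $\Omega=(0,1)^3$, $n=\mathbf 1_\Omega$, $1/\eps\in\mathbb N$, $r<1/4$ and $0\ne h\in C_c^\infty(\Omega)$. For each cell of $\eps\Z^3$ in $\Omega$, with centre $x$, put a particle at $x-\eps h(x)e_3$. For large $N$, \eqref{H1} and \eqref{H2} hold. So does \eqref{Erg}, with $P_x=P$ the uniformly shifted lattice $\Z^3$, and $\gamma$ does not depend on $h$.

Without the displacement, \eqref{Str} holds with $g=0$. The displacement adds to $g_{N,K}$ the $\partial_3$-derivative of Riemann sums that converge to $h$ in $L^2$ as $N\to\infty$ and then $K\to\infty$. So \eqref{Def} holds with $g=\partial_3h$. As $ge_3$ is not a gradient, $\|g\|_*>0$.

\medskip\noindent\emph{The order $r^3$ is optimal.}
Let $\phi=4\pi r^3/3$. If $G\in\cR(P)$ has mean $A$, the symmetric part of $G-A$ equals $-A^{sym}$ on the particles. Hence $A:Q_PA\ge|A|^2+\phi|A^{sym}|^2$, and $\int\nabla\varphi:Q_P\nabla\varphi\ge(1+\phi/2)\|\nabla\varphi\|^2$ for $\varphi\in\V$. Theorem \ref{t:exact} gives
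\[
\lim\Vs\le e_P+\frac{\|g\|_*^2}{1+\phi/2}.
\]
Theorem \ref{t:exact} and \eqref{two} for $h=0$ give $e_P\le V^{\St}_r+a_0+a_2r^2$. In the limit, the middle expression in \eqref{two} is therefore at least $\frac{\phi}{2+\phi}\|g\|_*^2$. This completes the proof of Theorem \ref{t:two}.

\medskip\noindent\emph{Theorem \ref{t:exact} fails without \eqref{Cl}.}
Add vertical chains of touching balls between the columns of the lattice. Let them span the height of $\Omega$ and stand on a horizontal grid of mesh $\ell\sim\eps^{1/3}$. Let $\nu'_N$ be the normalized surface measure on the new balls. Poincar\'e's inequality in each column of the grid gives $\|\nu_N'-\mathbf 1_\Omega\|_{H^{-1}(\Omega)}\lesssim\ell|\log\eps|^{1/2}\to0$. The chains add $O(\eps^{1/3})\nu_N'$ to $g_N$. So \eqref{Coul}, \eqref{Erg} and \eqref{Def} persist with the same $P$ and $g$.

An $H^1$ field that is rigid on two touching balls has matching values at the contact point, because the inverse of the gap is not integrable. All balls of a chain therefore have the same vertical velocity. Testing with $\nu_N'$ times a vertical derivative shows that every weak limit $\varphi$ of $\eps u_N$ satisfies $\partial_3\varphi_3=0$. This excludes $\varphi=\varphi[g]$, for which
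\[
-\int h\,\partial_3\varphi_3=\int\nabla\varphi:Q_P\nabla\varphi>0 .
\]

\section{Computations for random configurations}\label{s:random}

In this section $r=1$, $n=\lambda\mathbf 1_\Omega$ and $d(x)=\dist(x,\partial\Omega)$. Suppose that the hypotheses of Theorem \ref{t:exact} hold with $P_x=P$, and that \eqref{Def} holds with $g=0$. Since $J_P$ is concave and $\int\nabla\varphi=0$, we have $\cE(0)=|\Omega|e_P$. Since $N\eps^3\to\lambda|\Omega|$, it follows that $\Vs\to e_P/\lambda$. By Lemma \ref{l:field}, \eqref{Def} holds with $g=0$ as soon as
\begin{equation}\label{nodefect}
\liminf_{K\to\infty}\limsup_{\eps\to0}\|\chi_{K\eps}*E_N\|=0
\end{equation}
for some choice of $E_N$ in \eqref{Coul}.

\subsection{The limit in the container}

\begin{proof}[Proof of Theorem \ref{t:random}(i)]
The ergodic theorem gives \eqref{Erg} and \eqref{Cl} almost surely. The realization of $E$ satisfies $-\dv E=\varsigma*\sum_{y\in X}\delta_y-\lambda$. In $\Omega$, the distributions $g_N$ and $-\dv(E(X-\cdot/\eps))$ thus differ only by the discarded spheres. By the trace and Hardy inequalities, their action on $w\in H_0^1(\Omega)$ is bounded by a constant times
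\[
\int_{\Omega\cap\{d<2\eps\}}\big(|\nabla w|+|w|/\eps\big)\lesssim\eps^{1/2}\|\nabla w\| .
\]
So we can take $E_N=\mathbf 1_\Omega E(X-\cdot/\eps)+o(1)$ in $L^2$. The ergodic theorem, applied to $|E|^2\mathbf 1_{|E|>m}$ for $m\in\mathbb N$, gives \eqref{Coul}. The realization of $E-E^K$ is that of $E$ convolved with $\chi_K$. Hence $\|\chi_{K\eps}*E_N\|^2\to|\Omega|\,\E|E-E^K|^2$, which yields \eqref{nodefect}.
\end{proof}

Let $P_\Lambda$ be the hardcore Poisson law in a bounded Borel set $\Lambda$. We use the following classical facts \cite{Rue,Der}. For small $z$, $P_\Lambda$ converges to a stationary ergodic law $P$ as $\Lambda$ exhausts $\R^3$. Let $\omega_y$ be the indicator of $X\cap B(y,2)=\emptyset$. Both $P_\Lambda$ and $P$ (with $\Lambda=\R^3$) satisfy the Georgii--Nguyen--Zessin identity
\begin{equation}\label{GNZ}
\E\sum_{y\in X}f(y,X\setminus y)=z\int_\Lambda\E[\omega_yf(y,X)]\dd y .
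\end{equation}
In particular, $\lambda=z\E\omega_0=z+O(z^2)$, there are no contacts, and the $k$-point densities are at most $z^k$. We take $\delta=1$. Counting spanning trees, we get
\begin{equation}\label{trees}
\frac{z^k}{k!}\,\big|\{(y_1,\dots,y_k)\text{ connected},\ y_1\in[0,1]^3\}\big|\le\frac{z^k}{k!}\,k^{k-2}|B(0,4)|^{k-1}\le(Cz)^k .
\end{equation}
So clusters have all moments, uniformly in $\Lambda$.

\begin{lem}\label{l:gibbs}
For small $z$, under $P_\Lambda$ and under $P$,
\[
|\E\omega_y-\lambda/z|\lesssim z\,e^{-\dist(y,\Lambda^c)},\qquad|\mathrm{Cov}(\omega_y,\omega_{y'})|\lesssim z\,e^{-|y-y'|}.
\]
For every $a$ with values in a Hilbert space, the variances of $\sum_{y\in X}a(y)$ and of $\int_\Lambda\omega_ya(y)\dd y$ are $\lesssim z\int_\Lambda\|a\|^2$.
\end{lem}

\begin{proof}
We use a recursion of Michelen and Perkins \cite{MP}. With $Z$ the partition function, the probability that a bounded set $O$ is empty is $q_\Lambda(O)=Z(\Lambda\setminus O)/Z(\Lambda)$. Let $\Lambda^s=\Lambda\setminus\{y\in O:y_1>s\}$. Differentiating $\log Z(\Lambda^s)$ in $s$ gives
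\[
-\log q_\Lambda(O)=z\int_{O\cap\Lambda}q_{\Lambda^{y_1}}(B(y,2))\dd y .
\]
By induction on $k$, if $\Lambda$ and $\Lambda'$ agree within distance $2k$ of $O$, then
\[
|q_\Lambda(O)-q_{\Lambda'}(O)|\le z|O|\,(z|B(0,2)|)^k .
\]
This gives the first bound. It also gives the second, because conditioning on $\omega_{y'}=1$ replaces $\Lambda$ by $\Lambda\setminus B(y',2)$.

By \eqref{GNZ}, the truncated pair correlation at $(y,y')\in\Lambda^2$ is
\begin{equation}\label{pair}
-z^2\,\E\omega_y\,\E\omega_{y'}\,\mathbf 1_{|y-y'|<2}+z^2\,\mathrm{Cov}(\omega_y,\omega_{y'})\mathbf 1_{|y-y'|>2}.
\end{equation}
The variance bounds follow from Schur's test.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{t:random}(ii)]
In $\Omega$ we have $|\E g_N|\lesssim\eps^{-1}e^{-d/\eps}$, so $\E g_N\to0$ in $H^{-1}(\Omega)$ by Hardy's inequality. We may thus take $E_N=E_N'+o(1)$, where $E'_N=\nabla\Gamma*(g_N-\E g_N)$. For fixed $K$, the field $E'_N-\chi_{K\eps}*E'_N$ is uniformly bounded with bounded support. Lemma \ref{l:gibbs} gives $\E\|\chi_{K\eps}*E_N'\|^2\lesssim1/K$.

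Moreover, \eqref{Erg} holds in probability with $P_x=P$. Indeed, we may replace $\theta$ by its average $\theta^T$ as in Lemma \ref{l:avg}. For $x\in\Omega$, the expectation of $|[\theta^T](x)-\E_P\theta|$ tends to $\E_P|\theta^T-\E_P\theta|$, which is small for large $T$.

Suppose that $|\Vs-e_P/\lambda|>\eta$ with probability at least $\eta$ along a sequence $\eps\to0$. By Markov's inequality and \eqref{trees}, outside an event of probability $\eta/2$ we have
\[
\eps^3\sum_y|\C_y|^{14}\le C_\eta,\qquad\|\chi_{8^j\eps}*E_N'\|^2\le C_\eta4^{-j}\quad\text{for all }j\ge1 .
\]
We can therefore select configurations with $|\Vs-e_P/\lambda|>\eta$ that satisfy these bounds and \eqref{Erg}. They satisfy \eqref{Cl}, \eqref{Coul} and \eqref{nodefect}, which contradicts Theorem \ref{t:exact}.
\end{proof}

\subsection{Proof of Batchelor's formula}

We work under $P$ and write $\cR_0=\cR_0(P)$. For a square-integrable $a$ with values in a Hilbert space, Lemma \ref{l:gibbs} defines the centred sum $I(a)=\sum_{y\in X}a(y)-\lambda\int a$ by density, with $\E\|I(a)\|^2\lesssim z\int\|a\|^2$.

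Let $\pi$ be the orthogonal projection of $L^2(P)$ onto the mean-zero fields whose realizations are gradients of solenoidal fields. By the spectral theorem, $\pi$ is the strong limit of the operators $\Pi(1-\chi_K*)$ acting on realizations. Their kernels have compact support by \eqref{support}.

\medskip\noindent\emph{Step 1: The linear part.}
We have $v_y=(\Phi*\varsigma)(\cdot-y)e_3$. The realization of $\nabla v:=\pi(e_3\otimes E)$ is $\nabla v_X=I(y\mapsto\nabla v_y)$. Since $\cR_0$ lies in the range of $\pi$,
\begin{equation}\label{eP}
e_P=\E|\nabla v|^2-\dist(\nabla v,\cR_0)^2 .
\end{equation}
Let $m(y)=\langle\nabla v_0,\nabla v_y\rangle=\varsigma*\varsigma*\Phi_{33}(y)$. Its spherical mean is $\frac23\,\varsigma*\varsigma*\Gamma$, which equals $V_1^{\St}(1-|y|/4)$ for $|y|\le2$. By \eqref{pair},
\begin{equation}\label{five}
\E|\nabla v|^2=\lambda m(0)-\lambda^2\int_{|y|<2}m+O(z^3)=\lambda V_1^{\St}(1-5\phi)+O(z^3).
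\end{equation}
It remains to prove that
\begin{equation}\label{goal}
\dist(\nabla v,\cR_0)^2=\frac{z^2}2\int_{|y|>2}\|\nabla w^{0y}\|^2\dd y+O(z^3).
\end{equation}
Together with \eqref{eP}, \eqref{five} and $\lambda=z+O(z^2)$, this gives \eqref{batchelor}.

\medskip\noindent\emph{Step 2: Stresses that generate the pair flows.}
Let $H$ be the space of solenoidal fields in $\dot H^1(\R^3)$. Let $\pp_x$ be the orthogonal projection onto the complement in $H$ of the fields that are rigid on $B(x,1)$. The field $\pp_xw$ depends only on $\nabla w$ in $B(x,1)$, and $D(\pp_xw)=D(w)$ there. Likewise, $w^{xy}$ is the projection of $v_x+v_y$ onto the complement of the fields that are rigid on both balls. In particular, $\|\nabla w^{xy}\|\lesssim1$ uniformly up to contact.

Suppose that $k\in H$ is orthogonal to all fields that are constant on a ball $B$. By solenoidal extension and the Riesz theorem, there is a stress $\mathcal T_Bk\in L^2(B)$, linear and bounded in $k$, with $\Pi\,\mathcal T_Bk=\nabla k$. The kernel of $\Pi$ decays like $|x|^{-3}$, so $\|\pp_0\pp_y\|\lesssim\langle y\rangle^{-3}$. Fix $R_0>2$ such that this norm is at most $1/2$ for $|y|>R_0$. Put $B_*=B(0,R_0+1)$ and $\mathcal T=\mathcal T_{B_*}$.

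For $|y|>R_0$ we have $w^{0y}=k_0+k_y$, where $k_0$ and $k_y$ solve
\[
k_0+\pp_0k_y=\pp_0v_y,\qquad k_y+\pp_yk_0=\pp_yv_0 .
\]
Hence $\|\nabla(k_0-\pp_0v_y)\|\lesssim|y|^{-5}$. Define
\[
t_0(y)=\begin{cases}\mathcal T\pp_0v_y,&|y|\le2,\\ \tfrac12\mathcal Tw^{0y},&2<|y|\le R_0,\\ \mathcal Tk_0,&|y|>R_0,\end{cases}
\qquad\qquad\tilde t_0(y)=t_0(y)-\mathcal T\pp_0v_y .
\]
Define $t_x(y)$ by translating $t_0(y-x)$ to $x$. Then
\begin{equation}\label{t}
\|t_0(y)\|\lesssim\langle y\rangle^{-2},\qquad\|\tilde t_0(y)\|\lesssim\langle y\rangle^{-5},\qquad\Pi\big(t_0(y)+t_y(0)\big)=\nabla w^{0y}\quad(|y|>2).
\end{equation}
For $|y|>2$, the stress $t_0(y)$ is orthogonal to the gradient of any solenoidal field that is rigid on both balls.

\medskip\noindent\emph{Step 3: The trial field.}
Set
\begin{equation}\label{tau}
\tau_{0,X}=\mathcal T\pp_0v_X+\sum_{y\in X}\tilde t_0(y)=I(t_0)+\lambda\int\tilde t_0,
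\end{equation}
and define $\tau_{x,X}$ by translation. Let $\tau$ be the stationary field with realization $\sum_{x\in X}\tau_{x,X\setminus x}$. Let $\nabla\psi=\pi\tau$, with realization $\nabla\psi_X$. This is the renormalized sum of all the pair flows.

We have $\E\|\tau_{0,X}\|^2\lesssim z$, and the supports of the summands have bounded overlap. So \eqref{GNZ} gives
\begin{equation}\label{small}
\E|\nabla v|^2\lesssim z,\qquad\E|\nabla\psi|^2\le\E|\tau|^2\lesssim z^2 .
\end{equation}
By the last property in Step 2 and stationarity, $\tau$ and hence $\nabla\psi$ are orthogonal to $\cR_0$. Expanding the square, we obtain
\begin{equation}\label{variational}
\dist(\nabla v,\cR_0)^2=\E\big[\tau:\nabla(2v-\psi)\big]+\dist\big(\nabla(v-\psi),\cR_0\big)^2 .
\end{equation}

We next insert a particle at $x$, where $\omega_x=1$. By \eqref{GNZ}, almost sure identities remain valid after insertion, for almost every $(x,X)$. The field $\nabla v_X$ increases by $\nabla v_x$. The realization of $\tau$ increases by $\tau_{x,X}+\sum_{y\in X}t_y(x)$, which belongs to $L^2(\R^3)$ by \eqref{t}. The representation of $\pi$ as a limit then gives $\nabla\psi_{X\cup x}=\nabla\psi_X+\nabla h_{x,X}$, where
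\[
\nabla h_{x,X}=\Pi\Big(\tau_{x,X}+\sum_{y\in X}t_y(x)\Big)=\nabla\pp_xv_X+\sum_{y\in X}\nabla(w^{xy}-\pp_xv_y).
\]
It follows that
\begin{equation}\label{h}
\begin{gathered}
D(h_{x,X})=D(v_X)\ \text{ on }B(x,1),\qquad\nabla h_{x,X\cup y}=\nabla h_{x,X}+\nabla w^{xy},\\
\E\big[\omega_x\|\nabla h_{x,X}\|^2\big]\lesssim z .
\end{gathered}
\end{equation}
We also need a bound on the mean. Since $\E I(t_y)=0$ and $\E(1-\omega_0\omega_y)\lesssim z$, the Cauchy--Schwarz inequality and \eqref{tau} give $\|\E[\omega_0\omega_y\tau_{y,X}]\|\lesssim z$. Using the decay of the kernel of $\Pi$, we get for all $y$
\begin{equation}\label{hmean}
\big\|\E[\omega_0\omega_y\nabla h_{y,X}]\big\|_{L^2(B_*)}\lesssim z\langle y\rangle^{-3}+z\int\langle x\rangle^{-3}\langle x-y\rangle^{-2}\dd x\lesssim z\langle y\rangle^{-3/2}.
\end{equation}

\medskip\noindent\emph{Step 4: The last term in \eqref{variational} is $O(z^3)$.}
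Let $\C$ be a cluster with $k$ points, and let $X'=X\setminus\C$. Repeated insertion gives, up to a constant,
\[
v_X-\psi_X=\Big(v_{X'}-\psi_{X'}-\sum_{x\in\C}h_{x,X'}\Big)+\Big(\sum_{x\in\C}v_x-\sum_{\{x,x'\}\subset\C}w^{xx'}\Big).
\]
We choose $U_\C$ such that $v_X-\psi_X-U_\C$ is rigid on the particles of $\C$.
\begin{itemize}
\item If $k=1$, take $U_\C=-\psi_{X'}$. This is possible by \eqref{h}.
\item If $k=2$, take the first bracket. The second is the two-sphere flow, which is rigid on both particles.
\item If $k\ge3$, take the whole right side.
\end{itemize}
Subtracting $\sum_\C\nabla\mathcal K_\C U_\C$ from $\nabla(v-\psi)$ leaves an element of $\cR_0$. By Lemma \ref{l:rigid}, the last term in \eqref{variational} is at most a constant times
\[
\E\sum_{\C:\ y_\C\in[0,1]^3}|\C|^4\|\nabla U_\C\|^2_{L^2(B_\C)} .
\]
Apply \eqref{GNZ} $k$ times. The points of $\C$ are then integrated against $z^k/k!$, and $X'$ has law $P$, restricted to the event that it does not overlap $\C$. By \eqref{small} and \eqref{h}, the expectation of $\|\nabla U_\C\|^2_{L^2(B_\C)}$ is $O(z^2)$, $O(z)$ and $O(k^4)$ in the three cases. With \eqref{trees}, the total is
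\[
\lesssim z\cdot z^2+z^2\cdot z+\sum_{k\ge3}k^8(Cz)^k\lesssim z^3 .
\]

\medskip\noindent\emph{Step 5: The first term in \eqref{variational}.}
By stationarity and \eqref{GNZ},
\begin{equation}\label{main}
\E\big[\tau:\nabla(2v-\psi)\big]=2z\,\E\big[\omega_0\langle\tau_{0,X},\nabla v_0\rangle\big]+z\,\E\langle\tau_{0,X},\mathcal Y\rangle,
\end{equation}
where $\mathcal Y(X)=\omega_0\mathbf 1_{B_*}\nabla(2v_X-h_{0,X}-\psi_X)$. Since $v_0$ is rigid on $B(0,1)$, only points with $2<|y|\le R_0$ contribute to the first term. By \eqref{GNZ}, that term equals
\begin{equation}\label{first}
2z^2\int_{|y|>2}\langle t_0(y),\nabla v_0\rangle\dd y+O(z^3).
\end{equation}

By \eqref{small} and \eqref{h}, $\E\|\mathcal Y\|^2\lesssim z$. Using $\E\nabla v_X=0$ and \eqref{hmean} with $y=0$, we also get $\|\E\mathcal Y\|\lesssim z$. Consequently $\|\E[\omega_y\mathcal Y]\|\lesssim z$ for all $y$. In the second term of \eqref{main} we may thus replace $\tau_{0,X}$ by $I(t_0)$, at a cost $O(z^3)$.

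For bounded $a$ with compact support, \eqref{GNZ} and $\lambda=z\E\omega_y$ give
\[
\E\langle I(a),\mathcal Y\rangle=z\int\big\langle a(y),\E\big[\omega_y(\mathcal Y(X\cup y)-\mathcal Y(X))\big]\big\rangle\dd y+z\,\E\Big\langle\int(\omega_y-\E\omega_y)a(y)\dd y,\mathcal Y\Big\rangle .
\]
We take $a=t_0\mathbf 1_{|y|<T}$ and let $T\to\infty$. By Lemma \ref{l:gibbs}, the last term is $O(z^2)$ uniformly in $T$. For $|y|<2$ we have $\mathcal Y(X\cup y)=0$, so this region also contributes $O(z^2)$. For $|y|>2$, \eqref{h} gives
\[
\mathcal Y(X\cup y)-\mathcal Y(X)=\omega_0\mathbf 1_{B_*}\nabla\big(2v_y-w^{0y}-h_{y,X}\big).
\]
By \eqref{t} and \eqref{hmean}, the term with $h_{y,X}$ contributes $O(z^2)\int\langle y\rangle^{-7/2}\dd y=O(z^2)$. The other two terms are $O(\langle y\rangle^{-2})$ in $L^2(B_*)$, and $\E[\omega_0\omega_y]=1+O(z)$. Adding \eqref{first}, we find that \eqref{main} equals
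\[
z^2\int_{|y|>2}\big\langle t_0(y),\nabla(2v_0+2v_y-w^{0y})\big\rangle\dd y+O(z^3).
\]
Exchanging the two particles does not change the integral, so we may replace $t_0(y)$ by $\frac12(t_0(y)+t_y(0))$. By \eqref{t}, and because $w^{0y}$ is a projection of $v_0+v_y$, the integrand becomes $\frac12\|\nabla w^{0y}\|^2$. This proves \eqref{goal} and completes the proof of Theorem \ref{t:random}. \qed

\end{document}
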